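\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DA}{\mathcal{D}(A)}

\title[Nonlinear data assimilation: a short proof]{A short proof of super-exponential convergence for nonlinear continuous data assimilation: The 2D Navier--Stokes case}
\author{Claude}
\date{Autonomous unpublished manuscript}

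\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carlson, Larios and Titi on nonlinear nudging for the 2D incompressible Navier--Stokes equations: the assimilation error tends to zero exponentially, and it decays double-exponentially between an order one threshold and a precision $\epsilon$ set by the resolution $h$ of the observations. Both rates follow from one scalar differential inequality, obtained from the energy identity by completing two squares. We recover the theorem with its original constants, and we weaken its resolution requirement from $h\lesssim\epsilon^{\gamma/2}$ to $h\lesssim\epsilon^{\gamma/4}$, where $\gamma$ is the exponent in the feedback. Brief proofs of global well-posedness and of convergence in $H^1$ are also included.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The state of a turbulent flow can be measured only at coarse scales, and a simulation started from such a measurement soon drifts away from the flow. \emph{Data assimilation} counters this drift by supplying observations to the model while it runs. In the continuous data assimilation algorithm of Azouani, Olson and Titi \cite{AOT}, a solution $\bu$ of a dissipative system $\bu_t=\mathcal{F}(\bu)$ is observed through an interpolant $I_h$ of resolution $h$, and one solves
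\[
 \bv_t=\mathcal{F}(\bv)+\beta I_h(\bu-\bv)
\]
from arbitrary initial data. For the 2D Navier--Stokes equations, $\bv-\bu$ tends to zero exponentially when $\beta$ is large and $\beta h^2$ is small \cite{AOT}.

Larios and Pei \cite{LP} proposed nonlinear feedback terms and observed super-exponential convergence in computations; see also \cite{HJ,DS}. Carlson, Larios and Titi \cite{CLT} analyzed the system
\begin{equation}\label{generic}
 \bv_t=\mathcal{F}(\bv)+\mu\cN(I_h(\bu-\bv))+\beta I_h(\bu-\bv),
 \qquad \cN(\bphi):=\|\bphi\|_{L^2}^{-\gamma}\bphi,
\end{equation}
where $0<\gamma<1$ and $\cN(0):=0$. Their main result, \cite[Theorem 4.1]{CLT}, concerns the 2D Navier--Stokes equations. It states that the $L^2$ error decays exponentially, and that it decays double-exponentially down to a prescribed level $\epsilon$ if $h$ is small enough. Their proof obtains the exponential decay from the linear theory. For the double-exponential decay, it bounds the interpolation error by a multiple of $\|\nabla(\bv-\bu)\|_{L^2}^{2-\gamma}$, absorbs this term up to an additive error $\epsilon$ by an optimization lemma, and integrates the resulting perturbed differential inequalities.

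We avoid these steps by treating \eqref{generic} as linear nudging with the scalar gain $\beta+\mu\|I_h(\bu-\bv)\|_{L^2}^{-\gamma}$. The feedback has a sign, so any gain beyond what the viscosity can support may be discarded. Every estimate then stays quadratic, and $X=\|\bv-\bu\|_{L^2}$ is found to satisfy
\[
 \frac{d}{dt}X^2\le-\min\{\beta-M+mX^{-\gamma},\,\Lambda\}\,X^2
\]
with constants $M<\beta$, $m\sim\mu$ and $\Lambda\sim\nu/h^2$. The whole theorem can be read off from this inequality.

The ingredients have precedents. The energy estimate is that of \cite{AOT}. For a constant gain and a symmetrized feedback, positivity was used to remove the upper bound on the gain by Garc\'ia-Archilla, Novo and Titi \cite{GNT}. The minimum of the gain and $\nu/h^2$ appears in that setting in the work of Diegel, Li and Rebholz \cite{DLR}; see also \cite{Y} on saturation of the rate and \cite{CFMV} on infinite gain. The condition $\mu c_0h^2X^{-\gamma}<\nu$ is named in \cite[Remark 4.2]{CLT} as the obstacle to taking $\epsilon=0$. Our contribution is to apply the truncation to the state-dependent gain, which turns that remark into a proof.

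Section \ref{secPre} fixes the setting. Section \ref{secExis}, which the convergence proofs do not use, shows that solutions exist. In Section \ref{secConv}, Theorem \ref{thmH} is the main estimate and Corollary \ref{corCLT} is the theorem of \cite{CLT}; we then treat the $H^1$ norm. Section \ref{secConc} concludes.

\section{Preliminaries}\label{secPre}

\noindent
We use the standard framework of \cite{CF,T} on $\Omega=\mathbb{R}^2/\mathbb{Z}^2$. Let $H$ and $V$ be the spaces of mean-free, divergence-free vector fields in $L^2$ and $H^1$, with norms $\|\bphi\|_H=\|\bphi\|_{L^2}$ and $\|\bphi\|_V=\|\nabla\bphi\|_{L^2}$. Write $(\cdot,\cdot)$ for the $L^2$ inner product and $P$ for the orthogonal projection onto $H$. Set $A=-P\Delta$, $\DA=V\cap H^2$ and $B(\bphi,\bpsi)=P(\bphi\cdot\nabla\bpsi)$. With $\lambda_1=4\pi^2$, the Poincar\'e inequalities read $\lambda_1\|\bphi\|_H^2\le\|\bphi\|_V^2$ and $\lambda_1\|\bphi\|_V^2\le\|A\bphi\|_H^2$. For $\bphi,\bpsi\in\DA$,
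\begin{gather}
 (B(\bpsi,\bphi),\bphi)=0,\qquad
 |(B(\bphi,\bpsi),\bphi)|\le c\|\bpsi\|_V\|\bphi\|_H\|\bphi\|_V,\label{B1}\\
 (B(\bphi,\bphi),A\bphi)=0,\qquad
 (B(\bpsi,\bphi)+B(\bphi,\bpsi),A\bphi)=-(B(\bphi,\bphi),A\bpsi),\label{B2}
\end{gather}
where $c$ is the constant from Ladyzhenskaya's inequality, as in \cite{CLT}.

Fix $\nu,\mu,\beta>0$, $\gamma\in(0,1)$, a time-independent force $\bbf\in H$, and $\bu_0,\bv_0\in V$. The reference system and the nonlinear-nudging system are
\begin{align}
 \bu_t+\nu A\bu+B(\bu,\bu)&=\bbf, & \bu(0)&=\bu_0,\label{NSE}\\
 \bv_t+\nu A\bv+B(\bv,\bv)&=\bbf-P\,\Phi(\bv-\bu), & \bv(0)&=\bv_0,\label{DA}
\end{align}
where $\Phi(\bphi):=\mu\cN(I_h\bphi)+\beta I_h\bphi$.

\begin{definition}
A \emph{strong solution} is a function that, for every $T>0$, lies in $C([0,T];V)\cap L^2(0,T;\DA)\cap H^1(0,T;H)$ and satisfies its equation in $L^2(0,T;H)$.
\end{definition}

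System \eqref{NSE} has a unique strong solution $\bu$ \cite{CF,T}. Let $G=\|\bbf\|_H/(\lambda_1\nu^2)$ be the Grashof number; if $\bbf=0$, let $G>0$ be arbitrarily small instead. Testing \eqref{NSE} with $A\bu$ gives
\begin{equation}\label{enstrophy}
 \frac{d}{dt}\|\bu\|_V^2+\nu\|A\bu\|_H^2\le\lambda_1^2\nu^3G^2 .
\end{equation}
By the Poincar\'e and Gr\"onwall inequalities there is a time $\tilde t\ge0$ such that
\begin{equation}\label{ball}
 \|\bu(t)\|_V^2\le2\lambda_1G^2\nu^2\qquad\text{for all }t\ge\tilde t .
\end{equation}
We fix any such $\tilde t$.

The interpolant $I_h$ is a linear map of mean-free fields to mean-free fields, and we always assume
\begin{equation}\label{approx}
 \|\bphi-I_h\bphi\|_{L^2}\le\sqrt{c_0}\,h\|\bphi\|_V\qquad\text{for }\bphi\in V.
\end{equation}
The following further conditions from \cite{CLT} are assumed only where stated:
\begin{align}
 (I_h\bphi,\bphi)\ge0\quad\text{and}\quad\|I_h\bphi\|_{L^2}&\le\alpha\|\bphi\|_H
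 &&\text{for }\bphi\in V,\label{posH}\\
 (I_h\bphi,A\bphi)&\ge0&&\text{for }\bphi\in\DA.\label{posV}
\end{align}
Here $\alpha>0$ is a constant. Orthogonal projections, such as Fourier truncation and local averaging, satisfy \eqref{posH} with $\alpha=1$. Fourier truncation also satisfies \eqref{posV}. Finally, set
\[
 \sigma:=\min\{\sqrt{c_0}\,h,\ \lambda_1^{-1/2}\},\qquad
 \Lambda:=\frac{\nu}{2\sigma^2},\qquad
 M:=c^2\lambda_1G^2\nu .
\]

\section{Global Existence and Uniqueness}\label{secExis}

\noindent
The next statement contains \cite[Theorems 3.2 and 3.4]{CLT}. For existence we use the Galerkin method, as \cite{AOT} does in the linear case, in place of a fixed point argument. The monotonicity argument for uniqueness is that of \cite{CLT}.

\begin{theorem}
System \eqref{DA} has a strong solution. It is unique if $I_h$ is an orthogonal projection in $L^2$.
\end{theorem}

\begin{proof}
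The map $\cN$ is continuous on $L^2$ with $\|\cN(\bphi)\|_{L^2}\le1+\|\bphi\|_{L^2}$, and $I_h:V\to L^2$ is bounded by \eqref{approx}. Hence $\bg(t,\bphi):=\bbf-P\Phi(\bphi-\bu(t))$ is continuous from $[0,1]\times V$ to $H$, and $\|\bg(t,\bphi)\|_H\le C(1+\|\bphi\|_V)$. Peano's theorem gives local Galerkin solutions $\bv_n$ in the span of the first $n$ eigenfunctions of $A$. By \eqref{B2},
\[
 \frac{d}{dt}\|\bv_n\|_V^2+\nu\|A\bv_n\|_H^2\le\nu^{-1}\|\bg(t,\bv_n)\|_H^2\le C(1+\|\bv_n\|_V^2).
\]
So the $\bv_n$ extend to $[0,1]$ and are bounded in $L^\infty(0,1;V)\cap L^2(0,1;\DA)$. They are also bounded in $H^1(0,1;H)$, because $\|B(\bphi,\bphi)\|_H\le C\|A\bphi\|_H\|\bphi\|_V$.

By the Aubin--Lions lemma, a subsequence converges to some $\bv$ weakly-$*$ in these spaces, strongly in $L^2(0,1;V)$, and in $V$ for a.e.\ $t$. Then $B(\bv_n,\bv_n)\to B(\bv,\bv)$ in $L^2(0,1;V^*)$, and $\bg(t,\bv_n)\to\bg(t,\bv)$ in $L^2(0,1;H)$ by bounded convergence. Thus $\bv$ solves \eqref{DA} on $[0,1]$, and $\bv\in C([0,1];V)$ by the Lions--Magenes lemma. Restarting at $t=1,2,\dots$ gives a strong solution.

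Now let $I_h$ be an orthogonal projection, let $\bv_1,\bv_2$ be two solutions, and put $\bd=\bv_1-\bv_2$ and $\bphi_j=I_h(\bv_j-\bu)$. The map $\cN$ is monotone, being the gradient of the convex function $\|\bphi\|_{L^2}^{2-\gamma}/(2-\gamma)$, and it preserves the range of $I_h$. Therefore
\[
 (\cN(\bphi_1)-\cN(\bphi_2),\bd)=(\cN(\bphi_1)-\cN(\bphi_2),\bphi_1-\bphi_2)\ge0 .
\]
Also $(I_h\bd,\bd)\ge0$. By \eqref{B1} and Young's inequality, $\frac{d}{dt}\|\bd\|_H^2\le\frac{c^2}{2\nu}\|\bv_1\|_V^2\|\bd\|_H^2$, and so $\bd=0$.
\end{proof}

\section{Convergence}\label{secConv}

\noindent
In this section $\bv$ is any strong solution of \eqref{DA}; uniqueness is not needed. The error $\bw:=\bv-\bu$ satisfies
\begin{equation}\label{error}
 \bw_t+\nu A\bw+B(\bw,\bu)+B(\bv,\bw)+P\,\Phi(\bw)=0 .
\end{equation}

\begin{theorem}\label{thmH}
Let $I_h$ satisfy \eqref{posH}, and suppose that $\beta>M$ and $\Lambda\ge5M$. Set $X:=\|\bw\|_H$ and $m:=\mu\alpha^{-\gamma}$.
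\begin{enumerate}
\item[(i)] For $t\ge\tilde t$, the error $X$ is nonincreasing and
\[
 X(t)^2\le X(\tilde t)^2e^{-\min\{\beta-M,\,\Lambda\}(t-\tilde t)} .
\]
Moreover, $X(t)^2=O(e^{-\Lambda t})$ as $t\to\infty$.
\item[(ii)] Suppose that $0<\epsilon<X(\tilde t)^2$ and
\begin{equation}\label{res}
 m\epsilon^{-\gamma/2}\le\Lambda ,
\end{equation}
and let $t^*>\tilde t$ be the first time at which $X^2=\epsilon$. Then for $\tilde t\le t_0\le t\le t^*$,
\begin{equation}\label{double}
 X(t)^2\le\exp\big(e^{\gamma m(t-t_0)}\log X(t_0)^2\big),
\end{equation}
and $t^*-t_0\le2X(t_0)^\gamma/(\gamma m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y:=\|\bw\|_V$ and $Q:=(I_h\bw,\bw)\ge0$. Then
\begin{equation}\label{Q}
 X^2\le Q+\sigma XY .
\end{equation}
Indeed, if $\sigma=\sqrt{c_0}h$ this follows from $X^2=Q+(\bw-I_h\bw,\bw)$ and \eqref{approx}, and otherwise from Poincar\'e's inequality.

Consider a.e.\ $t\ge\tilde t$ with $X>0$. By \eqref{posH} we have $(\Phi(\bw),\bw)\ge(\beta+mX^{-\gamma})Q$, both sides being zero if $I_h\bw=0$. Testing \eqref{error} with $\bw$ and using \eqref{B1} and \eqref{ball}, we get
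\begin{equation}\label{energy}
 \frac12\frac{d}{dt}X^2+\nu Y^2+(\beta+mX^{-\gamma})Q\le\sqrt{2M\nu}\,XY .
\end{equation}
The hypothesis $\Lambda\ge5M$ says that $M\sigma\le\sqrt{M\nu/10}$. Since $\sqrt2+1/\sqrt{10}<\sqrt3$, Young's inequality and \eqref{Q} give
\[
 \sqrt{2M\nu}\,XY\le\sqrt{3M\nu}\,XY-M\sigma XY
 \le\tfrac34\nu Y^2+M(X^2-\sigma XY)\le\tfrac34\nu Y^2+MQ .
\]
As $\nu/2=\Lambda\sigma^2$, inequality \eqref{energy} becomes
\[
 \frac{d}{dt}X^2\le-\Lambda\cdot\sigma^2Y^2-(\beta-M+mX^{-\gamma})\cdot2Q .
\]
The quantities $\sigma^2Y^2$ and $2Q$ are nonnegative, and by \eqref{Q} their sum is at least $X^2+(X-\sigma Y)^2\ge X^2$. Hence
\begin{equation}\label{key}
 \frac{d}{dt}X^2\le-\min\{\beta-M+mX^{-\gamma},\,\Lambda\}\,X^2 .
\end{equation}

(i) The minimum in \eqref{key} is at least $\min\{\beta-M,\Lambda\}$, and it equals $\Lambda$ once $X^\gamma\le m/\Lambda$. Where $X=0$ we have $\frac{d}{dt}X^2=2(\bw_t,\bw)=0$ a.e. So (i) follows from Gr\"onwall's inequality.

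(ii) On $[\tilde t,t^*]$ we have $mX^{-\gamma}\le\Lambda$ by \eqref{res}, so the minimum is at least $mX^{-\gamma}$. Since $e^x\ge2x$ for all real $x$, the function $z:=-\log X^2$ satisfies
\[
 z'\ge me^{\gamma z/2}\ge\gamma mz .
\]
Thus $z(t)\ge z(t_0)e^{\gamma m(t-t_0)}$, which is \eqref{double}. The first inequality also reads $(X^\gamma)'\le-\gamma m/2$, which gives the bound on $t^*-t_0$.
\end{proof}

The last step is the usual settling-time estimate of finite-time stability theory \cite{BB}. The variables $z$ and $X^\gamma$ are also used in \cite{CLT}. To obtain the theorem of \cite{CLT}, it remains to compare constants.

\begin{corollary}[{\cite[Theorem 4.1]{CLT}}]\label{corCLT}
Let $I_h$ satisfy \eqref{posH}, let $X$ and $m$ be as above, and let $0<\epsilon<e^{-1}$. Suppose that
\[
 \mu>\max\{5c^2\lambda_1G^2\nu,\ \alpha^\gamma/\gamma\},\qquad
 \beta>c^2\lambda_1G^2\nu,\qquad \mu c_0h^2<\nu/2,
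\]
and that
\begin{equation}\label{hCLT}
 h\le\frac{a\,\alpha^\gamma(\epsilon/2)^{\gamma/2}\nu^{1-\gamma/2}}{\mu\sqrt{c_0}},\qquad
 a:=(2-\gamma)^{1-\gamma/2}\gamma^{\gamma/2}\lambda_1^{(1-\gamma)/2}2^{\gamma/2-2}.
\end{equation}
Then $X$ decays exponentially on $[\tilde t,\infty)$, and $X(t)=O(e^{-\mu t/2})$. If $X(\tilde t)^2>\epsilon$, there are times $\tilde t\le t_0<t^*<\infty$ with $X(t_0)^2=\min\{X(\tilde t)^2,e^{-1}\}$ and $X(t^*)^2=\epsilon$ such that
\begin{equation}\label{CLTbound}
 X(t)^2\le K\exp\big(-b\,e^{\gamma m(t-t_0)}\big)\qquad\text{for }t_0\le t\le t^*,
\end{equation}
where $K:=e^{-1/(\gamma m)}$ and $b:=-\big(1-\frac1{\gamma m}\big)\log X(t_0)^2>0$.
\end{corollary}

\begin{proof}
We have $\beta>M$, $\Lambda>\mu>5M$ and $\gamma m>1$. Since $(2-\gamma)^{1-\gamma/2}\gamma^{\gamma/2}\le2$, condition \eqref{hCLT} and the definition of $\sigma$ give
\[
 1<2m\epsilon^{-\gamma/2}\le\frac{\lambda_1^{(1-\gamma)/2}\nu^{1-\gamma/2}}{\sqrt{c_0}\,h}
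 \le\frac{\nu^{1-\gamma/2}}{\sigma^{2-\gamma}}=(2\Lambda)^{1-\gamma/2}.
\]
So $2\Lambda>1$, the right side is at most $2\Lambda$, and \eqref{res} holds. Theorem \ref{thmH} now provides the exponential decay, the times $t_0<t^*$, and \eqref{double}. Finally, $z(t_0)\ge1$, so
\[
 z(t)\ge z(t_0)e^{\gamma m(t-t_0)}=\Big(b+\frac{z(t_0)}{\gamma m}\Big)e^{\gamma m(t-t_0)}
 \ge b\,e^{\gamma m(t-t_0)}+\frac1{\gamma m},
\]
which is \eqref{CLTbound}.
\end{proof}

\begin{remark}
The statement in \cite{CLT} also assumes $\mu>\alpha^\gamma c^2\lambda_1G^2\nu$ and $\beta c_0h^2<\nu$, which we do not need. As in the proof given there, $\epsilon$ is compared with the squared error, and \eqref{CLTbound} is asserted on $[t_0,t^*]$. We have made the assumption ``$\epsilon\ll1$'' explicit as $\epsilon<e^{-1}$. This loses nothing, because \eqref{CLTbound} at $t=t_0$ is equivalent to $X(t_0)^2\le e^{-1}$.
\end{remark}

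\begin{remark}\label{rmkSharp}
Condition \eqref{res} holds whenever $2\mu c_0h^2\le\nu\alpha^\gamma\epsilon^{\gamma/2}$. So $h$ of order $\epsilon^{\gamma/4}$ suffices, whereas \eqref{hCLT} requires order $\epsilon^{\gamma/2}$.

The cap $\Lambda$ in \eqref{key} is sharp up to a constant factor. Let $\bbf=\bu=0$, and let $I_h$ be the projection onto wavenumbers $|\mathbf{k}|\le N$, where $N\in\mathbb{N}$ and $\sqrt{c_0}h=1/(2\pi N)$. The shear flow $\bv=e^{-16\pi^2\nu N^2t}(\sin4\pi Nx_2,\,0)$ has $I_h\bv=0$ and solves \eqref{DA}, and its error satisfies $\frac{d}{dt}X^2=-16\Lambda X^2$. In particular, super-exponential decay all the way to zero fails in general, as predicted heuristically in \cite{CLT}.
\end{remark}

We turn to the companion result in the $V$ norm. It uses two more published estimates. There is a constant $c_1\ge1$ such that, for $0\ne\bphi\in\DA$ and all large $t$,
\begin{gather}
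 \|\bphi\|_{L^\infty}\le c_1\|\bphi\|_V\Big(1+\log\frac{\|A\bphi\|_H^2}{\lambda_1\|\bphi\|_V^2}\Big),\label{BG}\\
 \|A\bu(t)\|_H\le U:=\sqrt{c_1}\,\lambda_1\nu(1+G)^2 .\label{Au}
\end{gather}
The first is the Br\'ezis--Gallouet inequality \cite{BG}, and the second is from \cite{DFJ}; we use both as in \cite{AOT}. Increase $\tilde t$ so that \eqref{Au} holds for $t\ge\tilde t$. Set $R:=2c_1U/(\lambda_1\nu)$ and
\[
 J:=2c_1\log R=2c_1\log(2c_1^{3/2})+4c_1\log(1+G).
\]

\begin{theorem}\label{thmV}
Let $I_h$ satisfy \eqref{posV}, and suppose that $\rho:=\min\{\beta,2\Lambda\}-\lambda_1\nu JG>0$. Now set
\[
 X:=\|\bw\|_V,\qquad m:=\mu\lambda_1^{\gamma/2},\qquad
 \theta:=\min\big\{e^{-1},(m/(8JU))^{2/\gamma}\big\}.
\]
Then $X(t)^2\le X(\tilde t)^2e^{JG-\rho(t-\tilde t)}$ for $t\ge\tilde t$. Suppose further that $\gamma m>1$, that $0<\epsilon<\min\{X(\tilde t)^2,\theta\}$, and that \eqref{res} holds. Then there are times $\tilde t\le t_0<t^*<\infty$ with $X(t_0)^2=\min\{X(\tilde t)^2,\theta\}$ and $X(t^*)^2=\epsilon$ such that \eqref{double} and \eqref{CLTbound} hold on $[t_0,t^*]$.
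\end{theorem}

\begin{proof}
Put $Y:=\|A\bw\|_H$ and $Q:=(I_h\bw,A\bw)\ge0$. Then \eqref{Q} holds for the same reasons as before, and we may again restrict to times with $X>0$. By \eqref{BG}, \eqref{Au} and the inequality $1+\log r\le r/R+\log R$,
\[
 2|(B(\bw,\bw),A\bu)|\le2\|\bw\|_{L^\infty}X\|A\bu\|_H\le\nu Y^2+J\|A\bu\|_HX^2 .
\]
Testing \eqref{error} with $A\bw$ and using \eqref{B2}, we obtain
\begin{equation}\label{energyV}
 \frac{d}{dt}X^2+D\le J\|A\bu\|_HX^2,\qquad D:=\nu Y^2+2(\Phi(\bw),A\bw).
\end{equation}
Whenever $s\ge0$ and $(\Phi(\bw),A\bw)\ge sQ$, inequality \eqref{Q} gives
\begin{equation}\label{D}
 D\ge\nu Y^2-2s\sigma XY+2sX^2\ge s\Big(2-\frac{s}{2\Lambda}\Big)X^2 .
\end{equation}
The choice $s=\min\{\beta,2\Lambda\}$ yields $D\ge sX^2$. By \eqref{enstrophy}, \eqref{ball} and the Cauchy--Schwarz inequality,
\[
 \int_{\tilde t}^{\tilde t+\tau}\|A\bu\|_H\,dt
 \le G\big(2\lambda_1\nu\tau+\lambda_1^2\nu^2\tau^2\big)^{1/2}\le G(1+\lambda_1\nu\tau).
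\]
Gr\"onwall's inequality now gives the exponential bound.

Let $t^*$ be the first time after $\tilde t$ with $X^2=\epsilon$, and let $t_0$ be the last time in $[\tilde t,t^*]$ with $X^2=\min\{X(\tilde t)^2,\theta\}$. On $[t_0,t^*]$ the function $S:=mX^{-\gamma}$ satisfies $8JU\le S\le\Lambda$. If $\sigma=\sqrt{c_0}h$, then $\|I_h\bw\|_{L^2}\le2\lambda_1^{-1/2}X$, so $s=S/2$ is admissible in \eqref{D} and $D\ge\frac78SX^2$. Otherwise $D\ge\nu\lambda_1X^2=2\Lambda X^2\ge2SX^2$. In both cases \eqref{energyV} shows that $z:=-\log X^2\ge1$ satisfies
\[
 z'\ge\tfrac78S-JU\ge\tfrac34me^{\gamma z/2}\ge\tfrac{3e}{8}\gamma mz\ge\gamma mz .
\]
This gives \eqref{double}, and \eqref{CLTbound} follows as in Corollary \ref{corCLT}.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4.4]{CLT}, with the constant there taken to be $c_1$, include $\beta,\mu>3\lambda_1\nu JG$, $\mu c_0h^2<\nu$, $\gamma m>1$, and \eqref{hCLT} with $\alpha=\lambda_1^{-1/2}$. They imply $\rho>0$ and, by the computation in Corollary \ref{corCLT}, also \eqref{res}. Theorem \ref{thmV} therefore gives that result with its constants, provided its assumption ``$\epsilon\ll1$'' is read as $\epsilon<\theta$. Unlike the threshold in $H$, the number $\theta$ may depend on $\mu$, $\nu$, $\gamma$ and $G$. It equals $e^{-1}$ when $m\ge8JU$.
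\end{remark}

\section{Conclusion}\label{secConc}

\noindent
The convergence theorem for nonlinear nudging reduces to inequality \eqref{key}, in which the decay rate is the smaller of the net feedback gain and the viscous rate $\Lambda$ of the unobserved scales. While the gain is the smaller of the two, it grows like $X^{-\gamma}$ and the decay is at least double-exponential. After that the decay is at least exponential with rate $\Lambda$, and Remark \ref{rmkSharp} shows that in general this rate can be improved by no more than a constant factor.

\end{document}
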